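# Localization to the big cell for genus zero stable maps of every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behrend and O'Halloran proved that the cohomology of $\overline M_{0,0}(\mathbb P^\infty,3)$ injects into the Koszul cohomology of a vector field on one open cell, and used this to determine the ring. We prove injectivity for maps of every degree $d$, and show that the cohomology ring is the invariant Koszul cohomology modulo torsion. For maps to $\mathbb P^n$ we prove injectivity in degrees below $3n/2$, which is optimal up to an additive constant. We also show that the stable cohomology ring is always Cohen–Macaulay, and determine its irreducible components and their multiplicities.

## 1. Introduction

We work over $\mathbb C$. Cohomology and Chow groups have complex coefficients, and $H^{2p}$ is given degree $p$. Put $N=n+1$, and let
$$R_{m,d}=H^*(\overline M_{0,m}(\mathbb P^\infty,d))$$
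be the degreewise limit of the cohomology rings of $X_n=\overline M_{0,m}(\mathbb P^n,d)$. A point of $X_n$ is a marked curve $C$ with a line bundle $L$ and sections $s_0,\dots,s_n$. Let $E$ be the rank $d+1$ bundle with fibre $H^0(C,L)$.

Suppose $m=0$ and $d\ge2$. The shift $s_\nu\mapsto s_{\nu+1}$, with $s_N=0$, defines a vector field $V$ on $X_n$, with Koszul complex $K_V$. The Akyildiz–Carrell theorem [AC], extended to stacks in [BO], gives $H^*(X_n)=\mathbb H^0(X_n,K_V)$.

The *big cell* is the open substack on which $s_0$ has $d$ simple zeros, at none of which $s_1$ vanishes. Ordering the zeros gives an $S_d$-cover $T_n$ of the big cell. Restriction defines
$$\theta_n:H^*(X_n)\to B_n:=\mathbb H^0(T_n,K_V),\qquad \theta:R_{0,d}\to B:=\lim B_n .$$
The big cell misses part of the zero locus of $V$, so there is no formal reason for these maps to be injective.

### Known results

The main theorem of Behrend and O'Halloran [BO, Theorem 4.15] says that $\theta$ is injective for $d=3$, and that
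$$R_{0,3}=\mathbb C[b,\sigma_1,\rho,\sigma_2,\tau,\sigma_3]/(\tau^2-\rho\sigma_2,\ \tau\sigma_3,\ \rho\sigma_3).$$
This ring is reduced, has pure dimension $4$, and has two components. They also treat $d=2$. They prove that $\theta_n$ is injective in degrees $\le n+2$ for $d=2$. For $d=3$ they conjecture the same (their "Conjecture 2") and verify it by computer for $n\le5$.

The Betti numbers of $X_n$ are known [GP]. Oprea proved that its cohomology is tautological and equals its Chow ring [O1, O2]. Mustață and Mustață [MM1, MM2, MM3] described the ring for all $m,n,d$ as the $S_d$-invariants of an explicitly presented extended ring, recovering the degree 2 and 3 cases formulated in [BO]. Kiem and Moon [KM] rederived $R_{0,3}$ by GIT.

Presentations are therefore known, and we do not claim a new one. To our knowledge, the depth and components of $R_{m,d}$ have not been determined in general, and the results on $\theta$ and $\theta_n$ have not been extended beyond [BO].

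### New results

For a tree $\Gamma$ with $m$ numbered legs, put $\overline M_\Gamma=\prod_v\overline M_{0,\mathrm{val}(v)}$. Vertices of valence at most $2$ contribute a point.

**Theorem A.** *Let $d\ge1$ and $m\ge0$. Let $W=\overline M_{0,m}((\mathbb P^1)^d,(1,\dots,1))$, a smooth projective variety, and let $G$ be the image of $GL_2^d$ in $GL((\mathbb C^2)^{\otimes d})$.*

1. *There is a ring isomorphism $R_{m,d}\cong H_G^*(W)^{S_d}$.*
2. *The ring $R_{m,d}$ is Cohen–Macaulay of dimension $d+1$. It is free over the polynomial ring $\Lambda=\mathbb C[c_1(E),\dots,c_{d+1}(E)]$, of rank*
$$\sum_\Gamma\frac{(d+1)!}{|\mathrm{Aut}\,\Gamma|}\dim H^*(\overline M_\Gamma),$$
*where $\Gamma$ runs over isomorphism classes of trees with $d$ edges and $m$ numbered legs.*
3. *These trees index the irreducible components of $\operatorname{Spec}R_{m,d}$, and the component of $\Gamma$ has multiplicity $\dim H^*(\overline M_\Gamma)$. In particular, $R_{m,d}$ is reduced if and only if $d+m\le3$.*

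**Theorem B.** *For every $d\ge2$ the map $\theta$ is injective. It induces a ring isomorphism*
$$R_{0,d}\ \cong\ B^{S_d}/(\Lambda\text{-torsion}).$$

**Theorem C.** *Let $d\ge2$.*

1. *For every $n\ge1$, the map $\theta_n$ is injective in degrees $\le(3n-1)/2$.*
2. *For $n\ge2d+4$, it has nonzero kernel in some degree $\le(3n+7)/2$.*

Since $n+2\le(3n-1)/2$ for $n\ge5$, Theorem C and the cases checked in [BO] prove their Conjecture 2 for all $n$.

The idea of labelling the $d$ units of degree and taking $S_d$-invariants is due to Mustață and Mustață. Here it is realized by the projective variety $W$. The vector field over a Kostant section in §5 follows Brion–Carrell [BC] and Hausel–Rychlewicz [HR], and the reduction to codimension one subtori follows Chang–Skjelbred [CS].

## 2. Curves with a line bundle

Write $R=R_{m,d}$. Let $\mathcal X=\mathcal X_{m,d}$ be the stack of $m$-pointed genus zero prestable curves with a line bundle $L$ of degree $d$, subject to two conditions: $L$ has nonnegative degree on each component, and components of degree zero have at least three special points. Let $\pi:\mathcal C\to\mathcal X$ be the universal curve, $E=\pi_*L$, and $\ell=c_1(L)$.

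The frame bundle of $E$ is open in the automorphism-free locus of $\overline M_{0,m}(\mathbb P^d,d)$. Thus $\mathcal X$ is the quotient of a smooth quasi-projective variety by $GL_{d+1}$.

**Lemma 1.** *We have $R=H^*(\mathcal X)=A^*(\mathcal X)$, and $R$ is spanned by the classes $\mathrm{ch}_k(\mathcal F)$ of vector bundles on $\mathcal X$. The map $R\to H^*(X_n)$ is surjective, with kernel $\pi_*(\ell^NA^*(\mathcal C))$.*

*Proof.* The stack $X_n$ is open in $E^{\oplus N}$. Its complement is the image of the proper map
$$\ker(\pi^*E\to L)^{\oplus N}\to E^{\oplus N},$$
so it has codimension at least $n$. Moreover $A^*(X_n)=H^*(X_n)$ by [O2, Theorem 1(5)]. Letting $n$ grow gives the first equalities.

The source of the displayed map has class $\ell^N$ in $\pi^*E^{\oplus N}$, so excision gives the last assertion. Finally, by equivariant Riemann–Roch [EG], the equivariant Chow groups of a smooth quasi-projective variety are spanned by Chern characters of equivariant vector bundles. ∎

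A *weighted tree* is a tree $\Gamma$ with $m$ numbered legs and positive integer edge weights $d_e$ summing to $d$. It is *simple* if every $d_e=1$.

A weighted tree defines a family $(C,L)$ over $\overline M_\Gamma$, as in [Ko]. At a vertex $v$, take the universal stable curve (or a point) with the trivial bundle. For an edge $e=vw$, attach a $\mathbb P^1$ with coordinates $z_v,z_w$ and bundle $\mathcal O(d_e)$. The point $z_w=0$ is attached at $v$, and there $z_v^{d_e}$ is identified with $1$; similarly at $w$.

Let $\sigma_v$ be the section of $L$ equal to $1$ at $v$, to $z_v^{d_e}$ on the adjacent edges, and to $0$ elsewhere. A torus with Lie algebra $\operatorname{Spec}\mathbb C[x_v]_v$ acts on the family, trivially on $\overline M_\Gamma$, so that $\sigma_v$ has weight $x_v$. Pullback gives a ring homomorphism
$$R\to H^*(\overline M_\Gamma)[x_v]_v,\qquad\alpha\mapsto\alpha_\Gamma .$$

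**Lemma 2.** *Let $\Gamma$ be the simple tree obtained by subdividing each edge $e$ of a weighted tree $\Gamma_0$ into $d_e$ edges. Then $\alpha_{\Gamma_0}$ is obtained from $\alpha_\Gamma$ by putting the variables along each subdivided edge in arithmetic progression.*

*Proof.* It suffices to split one edge $vw$ of weight $k+l$ into edges of weights $k$ and $l$. Blow up $\mathbb P^1\times\mathbb A^1$ at $(w,0)$, and twist $L$ by $-l$ times the exceptional curve. Attach the rest of $C$ along the proper transforms of the two fixed sections.

This is an equivariant family over $\mathbb A^1\times\overline M_{\Gamma_0}$, with trivial action on the base. Over $1$ it is the original family. Over $0$ it is the family of the subdivided tree, with weight $(lx_v+kx_w)/(k+l)$ at the new vertex. Apply homotopy invariance. ∎

## 3. Proof of Theorem A

A stable map of multidegree $(1,\dots,1)$ has no nontrivial automorphisms, so $W$ is a smooth projective variety [FP]. The group $G$ is an extension of $PGL_2^d$ by $\mathbb G_m$, and it acts on $((\mathbb P^1)^d,\mathcal O(1,\dots,1))$.

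**Part (1).** Let $\mathcal X'$ classify an object $(C/S,L)$ of $\mathcal X$ together with $d$ sections of $\mathrm{Pic}_{C/S}$ whose sum is $[L]$. Each section is required to have total degree one and nonnegative degree on all components.

In genus zero, $\mathrm{Pic}_{C/S}$ is an étale algebraic space over $S$ whose geometric points are multidegrees. Hence $\mathcal X'\to\mathcal X$ is representable, étale and surjective, and $S_d$ acts transitively on each geometric fibre.

A lift of an object of $\mathcal X'$ to $W$ consists of $d$ maps $C\to\mathbb P^1$ in the given classes, and an isomorphism between $L$ and the pullback of $\mathcal O(1,\dots,1)$. The choices of maps form a $PGL_2^d$-torsor, and the choices of isomorphism form a $\mathbb G_m$-torsor. So the lifts form a $G$-torsor, and $\mathcal X'=[W/G]$.

The map $\mathcal X'\to\mathcal X$ is in general not separated, but we can still take invariants. Let $\epsilon:Y'\to Y$ be any surjective local homeomorphism, with $S_d$ acting over $Y$ transitively on fibres. The left adjoint $\epsilon_!$ of $\epsilon^{-1}$ is exact, and its stalks are direct sums over fibres. Therefore $(\epsilon_!\mathbb C)_{S_d}\to\mathbb C$ is an isomorphism. Since $H^*(Y')=\mathrm{Ext}^*(\epsilon_!\mathbb C,\mathbb C)$, we get $H^*(Y)=H^*(Y')^{S_d}$. Applying this to every term of the nerve of a smooth atlas of $\mathcal X$ proves (1).

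**The Cohen–Macaulay property.** Let $\mathbb T\subset G$ be the diagonal torus. Choose coordinates $a_0,\dots,a_d$ on its Lie algebra $\mathfrak t$, where $a_0$ is the scalar part and $\pm a_i$ are the eigenvalues on the $i$-th copy of $\mathbb C^2$. Then
$$P:=H^*(BG)=\mathbb C[a_0,u_1,\dots,u_d],\qquad u_i=a_i^2 .$$
Since $W$ is smooth and projective, $H^*_G(W)$ is finite and free over $P$. It is therefore finite and free over the polynomial ring $P^{S_d}$, and so is its graded direct summand $R$. Thus $R$ is Cohen–Macaulay of dimension $d+1$.

**Fixed loci.** The $\mathbb T$-fixed points of $(\mathbb P^1)^d$ are the corners of a $d$-cube, with weights $a_0\pm a_1\pm\dots\pm a_d$ on $\mathcal O(1,\dots,1)$. The invariant irreducible curves are the edges of the cube. Hence
$$W^{\mathbb T}=\coprod\overline M_\Gamma,$$
where the union is over *placed trees*: simple trees embedded in the edge graph of the cube, using each direction once. For a placed tree, the vertex weights $x_v$ form a basis of $\mathfrak t^*$.

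A placement amounts to numbering and orienting the edges. So $\Sigma=(\mathbb Z/2)^d\rtimes S_d$ permutes the placed trees of a given isomorphism type transitively, with stabilizer $\mathrm{Aut}\,\Gamma$. By (1), $R=H^*_{\mathbb T}(W)^\Sigma$. The localization theorem now gives an injection
$$R\hookrightarrow\prod_{\Gamma\text{ simple}}\big(H^*(\overline M_\Gamma)[x_v]_v\big)^{\mathrm{Aut}\,\Gamma},\qquad\alpha\mapsto(\alpha_\Gamma), \tag{1}$$
which becomes an isomorphism after inverting a nonzero element of $P^{S_d}$.

On a simple tree the $\sigma_v$ form a basis of $E$, so $c(E)_\Gamma=\prod_v(1+x_v)$. Thus the $c_i(E)$ are algebraically independent, and both sides of (1) are finite over $\Lambda$. Being Cohen–Macaulay, $R$ is free over $\Lambda$.

The total ring of fractions of $R$ is
$$\prod_\Gamma\big(H^*(\overline M_\Gamma)\otimes\mathbb C(x_v)_v\big)^{\mathrm{Aut}\,\Gamma}.$$
The group $\mathrm{Aut}\,\Gamma$ acts faithfully on the vertices. By Galois descent, the factor of $\Gamma$ is a local Artin ring of length $\dim H^*(\overline M_\Gamma)$. Its residue field has degree $(d+1)!/|\mathrm{Aut}\,\Gamma|$ over $\operatorname{Frac}\Lambda$. This gives the rank, the components and the multiplicities.

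Finally, $R$ is reduced exactly when every $\overline M_\Gamma$ is a point. The largest valence that occurs is $d+m$, so this means $d+m\le3$. ∎

## 4. Koszul cohomology of the big cell

From now on $m=0$ and $d\ge2$. Write $h_k$ for the complete symmetric polynomial of degree $k$, with $h_{-1}=0$. For an edge $e=vw$, put $h_k(e)=h_k(x_v,x_w)$.

### 4.1 Carrell–Lieberman classes

Let $Y\to S$ be smooth, and let $\xi$ be a vector field tangent to the fibres. Put
$$\mathbb K(Y)=\mathbb H^0\big(Y,(\Omega^\bullet_{Y/S},\iota_\xi)\big),$$
with $\Omega^p$ in cohomological degree $-p$. This ring is contravariant for morphisms of families that intertwine the vector fields.

Suppose $\xi$ acts on a vector bundle $\mathcal F$. Local connections $\nabla_i$ give a Čech cocycle with components $\xi-\nabla_{i,\xi}$ and $\pm(\nabla_i-\nabla_j)$. It represents the Carrell–Lieberman class $c$; see [CL] and [BO, §1]. Put $\mathrm{ch}_k(\mathcal F,\xi)=\operatorname{tr}(c^k)/k!\in\mathbb K(Y)$.

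We identify Hodge and singular cohomology so that Atiyah classes give the usual Chern classes. The cocycle shows the following.

* **(K1)** The class $\mathrm{ch}_k(\mathcal F,\xi)$ commutes with pullback. Its leading term in $H^k(\Omega^k)$ is $\mathrm{ch}_k(\mathcal F)$.
* **(K2)** Let a torus with Lie algebra $S$ act on a bundle $\mathcal F=\bigoplus\mathcal F_\chi$ over a smooth projective variety $M$, trivially on $M$. For the tautological $\xi$ on $S\times M$, we have $\mathrm{ch}(\mathcal F,\xi)=\sum_\chi e^\chi\mathrm{ch}(\mathcal F_\chi)$, the equivariant Chern character.

If $\xi$ is lifted to a family $(C,L)$ in $\mathcal X(Y)$, then it acts on the pullback of every vector bundle $\mathcal F$ on $\mathcal X$. On $X_n$, this action of $V$ comes from a $GL_N$-equivariant structure. The comparison of Chern classes in [BO, §1.3] therefore gives
$$\theta_n(\mathrm{ch}_k\mathcal F)=\mathrm{ch}_k(\mathcal F,V). \tag{2}$$

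### 4.2 Coordinates

We recall the description of $T_n$ from [BO, §3]. Let $D_1,\dots,D_d$ be the zeros of $s_0$. The scheme $T_1$ is a vector bundle over a projective variety $F$.

* For $d\ge3$, we have $F=\overline M_{0,d}$. The fibre coordinates $r_{1,0},\tau_1,\dots,\tau_d$ have weight one, and $\tau_i$ takes values in the $i$-th tangent line.
* For $d=2$, $F$ is a point. The coordinates $r_{1,0},q$ have weights $1,2$.

The universal curve over $T_1$ carries functions $f_1,\dots,f_d$, where $f_i$ has a simple pole at $D_i$ and no other pole. They are permuted by $S_d$ and do not depend on $r_{1,0}$. We have
$$s_\nu/s_0=r_{\nu,0}+\sum_{i=1}^dr_{\nu,i}f_i,\qquad r_{1,i}=1\quad(i\ge1).$$
The $r_{\nu,i}$ with $2\le\nu\le n$ identify $T_n$ with $T_1\times\mathbb A^{(d+1)(n-1)}$. The weight of $r_{\nu,0}$ is $\nu$. For $i\ge1$, we have $r_{\nu,i}=(s_\nu/s_1)(D_i)$, of weight $\nu-1$.

Let $T_\infty$ be the scheme obtained by adjoining all the $r_{\nu,i}$ to $T_1$. It carries the vector field $V$. Let $A$ be the matrix of the action of $V$ on $E$ in the basis $s_0,f_1s_0,\dots,f_ds_0$. Since $V$ sends $s_\nu$ to $s_{\nu+1}$, the column vectors $r_\nu=(r_{\nu,i})_i$ satisfy
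$$V(r_\nu)=r_{\nu+1}-Ar_\nu. \tag{3}$$
The zeroth column of $A$ is $r_1$, so $A_{i0}=1$ for $i\ge1$. All other entries have positive weight.

For $n\le\infty$, let $\mathcal K_n$ be the pushforward to $F$ of the Koszul complex of $T_n$. Give a $p$-form of weight $w$ the degree $w+p$. The differential preserves this degree. The kernel $\mathcal I$ of $\mathcal K_\infty\to\mathcal K_n$ is generated by the $r_{\nu,i}$ and $dr_{\nu,i}$ with $\nu\ge N$, so it lies in degrees $\ge n$. Hence $B=\mathbb K(T_\infty)$, and (2) also holds for $\theta$.

**Lemma 3.** *In degrees $<2n$, the kernel of $B\to B_n$ is the ideal generated by $r_{N,1},\dots,r_{N,d}$ and $\sum_{i\ge1}r_{N+1,i}$.*

*Proof.* In these degrees $\mathcal I=\mathcal I/\mathcal I^2$, which is the free $\mathcal K_n$-module on the $r_{\nu,i}$ and $dr_{\nu,i}$ with $\nu\ge N$. The map of complexes
$$\mathcal K_\infty^{d+1}\to\mathcal I,\qquad(g_i)\mapsto\sum_{i=0}^dg_ir_{N,i},$$
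is injective there, since the $g_i$ have degree less than $n$.

Filter its cokernel by the submodules generated by $dr_\nu$ and $r_{\nu+1}$ for $N\le\nu\le k$. By (3), these are subcomplexes, and the successive quotients are cones of identity maps. So the cokernel is acyclic. In degrees $<2n$, the kernel of $B\to B_n$ is therefore $(r_{N,0},\dots,r_{N,d})$.

Finally, $r_{N+1}=Ar_N$ in $B$. Thus $\sum_{i\ge1}r_{N+1,i}\equiv d\cdot r_{N,0}$ modulo $(r_{N,1},\dots,r_{N,d})$. ∎

### 4.3 Maps to $T_\infty$

A *framed family* over $(Y,\xi)$ is a family $(C,L)$ in $\mathcal X(Y)$ with a lift of $\xi$ and a section $s$ of $L$. We require the divisor of $s$ to consist of $d$ numbered disjoint sections in the smooth locus, along which $\xi s$ is nowhere zero.

The sections $s_\nu=\xi^\nu s$ define a morphism $\phi:Y\to T_\infty$. Since $\xi s_\nu=s_{\nu+1}$, this morphism intertwines $\xi$ with $V$, together with their lifts to $(C,L)$. By (K1) and (2),
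$$\phi^*\theta(\mathrm{ch}_k\mathcal F)=\mathrm{ch}_k(\mathcal F,\xi). \tag{4}$$

**Lemma 4.** *Let $\Gamma$ be a weighted tree, and number the zeros $D_i$ of $\sum_v\sigma_v$. There is a graded ring homomorphism*
$$\phi_\Gamma^*:B\to H^*(\overline M_\Gamma)[x_v]_v$$
*such that $\phi_\Gamma^*\theta(\alpha)=\alpha_\Gamma$, and $\phi^*_\Gamma r_{\nu,i}=h_{\nu-1}(e)$ when $D_i$ lies on the edge $e$.*

*Proof.* Let $S=\operatorname{Spec}\mathbb C[x_v]_v$. On $S\times\overline M_\Gamma$, take the tautological $\xi$, which is zero on the base, and take $s=\sum\sigma_v$. Then $s_\nu=\sum x_v^\nu\sigma_v$. On an edge $e=vw$,
$$s_\nu=x_w^\nu s_0+h_{\nu-1}(e)\,(x_v-x_w)\sigma_v, \tag{5}$$
and $\sigma_v$ is nonzero at the zeros of $s_0$ on that edge. So the family is framed over the open set where adjacent $x_v$ are distinct.

By (5), the base ideal of the $s_\nu$ near $D_i$ is $(s_0,x_v-x_w)$. Blow up these disjoint smooth centres of codimension two. We obtain a family of prestable maps, and $(s_0:s_1)$ is an isomorphism on each exceptional line. Stabilizing extends our morphism to
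$$\phi_\Gamma:S\times\overline M_\Gamma\to T_\infty .$$
By density, $\phi_\Gamma$ is equivariant for scaling, and it intertwines the zero vector field with $V$. The first formula follows from (4), (K2) and Lemma 1, checked over the framed locus. The second follows from (5). ∎

## 5. Proof of Theorem B

Lemma 4 and the injection (1) already show that $\theta$ is injective.

For $g\in B^{S_d}$, the class $g_\Gamma=\phi_\Gamma^*g$ does not depend on the numbering, and it is compatible with isomorphisms of trees. The $g_\Gamma$ for simple $\Gamma$ thus define a $\Sigma$-invariant class $\bar g\in H^*_{\mathbb T}(W^{\mathbb T})$. We show in Steps 1–3 that $\bar g\in R$. In Step 4 we determine the kernel of $g\mapsto\bar g$.

**Step 1: a vector field on $W$.** Let $\mathfrak s=\operatorname{Spec}P$, and let $z_{i0},z_{i1}$ be coordinates on the $i$-th $\mathbb P^1$. Define
$$\xi_i z_{i0}=z_{i1},\qquad\xi_iz_{i1}=u_iz_{i0},\qquad\xi=a_0+\sum_i\xi_i\in\operatorname{Lie}G .$$
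This gives a vector field on $\mathfrak s\times W$ over $\mathfrak s$, lifted to $(C,L)$.

Over $\mathfrak t^\circ=\{a_1\cdots a_d\ne0\}$, the operator $\xi_i$ has eigenvectors $z_{i\pm}=(z_{i0}\pm z_{i1}/a_i)/2$. Using these as coordinates, each placed tree gives a morphism
$$j_\Gamma:\mathfrak t^\circ\times\overline M_\Gamma\to\mathfrak s\times W$$
into the zero locus of $\xi$. By (K1) and (K2), $j_\Gamma^*$ takes the class $\mathrm{ch}_k(\mathcal F,\xi)$ of a $G$-equivariant bundle to the restriction of its equivariant Chern character.

The cohomology of $W^{\mathbb T}$ is algebraic [Ke]. By the Białynicki-Birula decomposition, so is that of $W$. The map $A^*_G(W)\to A^*(W)$ is surjective because $G$ is connected and reductive [Br]. By [EG], $H^*(W)$ therefore has a basis consisting of classes $\mathrm{ch}_k$ of $G$-equivariant bundles.

Their equivariant versions form a $P$-basis of $H^*_G(W)$. Their Carrell–Lieberman versions form a $P$-basis of $\mathbb K(\mathfrak s\times W)$, by (K1) and the hypercohomology spectral sequence, which degenerates because $H^q(W,\Omega^p)=0$ for $p\ne q$. Hence the $j_\Gamma^*$ identify
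$$\mathbb K(\mathfrak s\times W)=H^*_G(W). \tag{6}$$

**Step 2: comparison with the big cell.** Let $W^\circ\subset W$ be the open set of maps avoiding all the loci $\{z_{i0}=z_{j0}=0\}$, $i\ne j$.

On $W^\circ$, each $z_{i0}$ vanishes at a single smooth point $D_i$. Otherwise it would vanish on a whole branch of $C$. By stability that branch would map onto some other factor, and so would contain a zero of some $z_{j0}$.

Thus $s=\prod z_{i0}$ frames the family over $\mathfrak s\times W^\circ$, and gives
$$\Psi:\mathfrak s\times W^\circ\to T_\infty .$$
Each $j_\Gamma$ lands in $\mathfrak s\times W^\circ$. The section $s=\prod(z_{i+}+z_{i-})$ restricts to $\sum\sigma_v$ on a placed tree, so $\Psi j_\Gamma=\phi_\Gamma$.

Put $\Delta=\prod_{i\ne j}(u_i-u_j)$. We claim that every zero of $\xi$ outside $\mathfrak s\times W^\circ$ lies over $\Delta=0$. For such a zero, the image of $C$ in some $\mathbb P^1_i\times\mathbb P^1_j$ is an invariant curve of bidegree $(1,1)$ through the point $z_{i0}=z_{j0}=0$. If this curve were reducible, one coordinate of that point would be a zero of $\xi_i$ or $\xi_j$, which is false. So the curve is the graph of an isomorphism conjugating $\xi_i$ to $\xi_j$, and $u_i=u_j$.

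A Koszul complex is exact away from the zeros of its vector field. Hence
$$\mathbb K(\mathfrak s\times W^\circ)[\Delta^{-1}]=H^*_G(W)[\Delta^{-1}]. \tag{7}$$
Applying this to $\Psi^*g$ shows that $\bar g\in H^*_{\mathbb T}(W)[\Delta^{-1}]$.

**Step 3: removing the poles.** The module $H^*_{\mathbb T}(W)$ is free over $\mathbb C[\mathfrak t]$, so it is the intersection of its localizations at height one primes. It remains to check that $\bar g\in H^*_{\mathbb T}(W)_{\mathfrak p}$ for $\mathfrak p=(a_i\pm a_j)$. By the localization theorem, we may replace $W$ by the fixed locus of the corresponding subtorus $\mathbb T_{\mathfrak p}$.

The $\mathbb T_{\mathfrak p}$-fixed points of $(\mathbb P^1)^d$ are still the corners. The only new invariant irreducible curves are $(1,1)$-curves joining two opposite corners of an $(i,j)$-face, and a map in $W$ contains at most one of these. So each component of $W^{\mathbb T_{\mathfrak p}}$ is either a component of $W^{\mathbb T}$ or of the form $\mathbb P^1\times\overline M_\Gamma$. Here $\mathbb P^1$ is the pencil of $(1,1)$-curves through the two corners.

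In the second case, the two $\mathbb T$-fixed ends are placements of the same simple tree, passing around the face in the two possible ways. Their vertex weights agree modulo $\mathfrak p$. The two restrictions of $\bar g$ are values of the same polynomial $g_\Gamma$, so they also agree modulo $\mathfrak p$. This is exactly the condition for them to extend to $H^*_{\mathbb T}(\mathbb P^1\times\overline M_\Gamma)$.

Therefore $\bar g\in H^*_{\mathbb T}(W)^\Sigma=R$. We have constructed a ring homomorphism
$$\varrho:B^{S_d}\to R,\qquad\varrho(g)_\Gamma=\phi^*_\Gamma g\ \text{ for simple }\Gamma,\qquad\varrho\theta=\mathrm{id}. \tag{8}$$

**Step 4: the kernel of $\varrho$.** The map $\varrho$ kills $\Lambda$-torsion, because $R$ is free over $\Lambda$. We prove the converse.

For $d=2$, [BO, §4] gives $R=\mathbb C[b,t,k]$ and $B^{S_2}=R[q]/(q(2b-t))$. This is the direct sum of $R$ and the torsion ideal $(q)$, as required.

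For $d\ge3$, we show that $\Psi^*:B\to\mathbb K(\mathfrak s\times W^\circ)$ is an isomorphism. Put $y_i=z_{i1}/z_{i0}$. The function $\sum y_i$ defines a point of $T_1$. Comparing polar parts gives $y_i=f_i+\eta_i$, with $\eta_i$ a function on $W^\circ$. Conversely, any such $y_i$ define a point of $W^\circ$. So $W^\circ$ is a vector bundle over $F$ with fibre coordinates $\tau_i,\eta_i$.

Give $a_0,\tau_i,\eta_i$ weight one and $u_i$ weight two. Since $\xi y_i=u_i-y_i^2$, we have
$$s_1/s_0=a_0+\sum y_i,\qquad s_2/s_0=a_0^2+\sum u_i+2a_0\sum y_i+\sum_{i\ne j}y_iy_j .$$
Thus $\Psi$ is a graded morphism over $F$, with
$$\Psi^*\tau_i=\tau_i,\qquad\Psi^*r_{1,0}=a_0+\sum_j\eta_j,\qquad\Psi^*r_{2,i}=2a_0+2\sum_{j\ne i}\big(\eta_j+f_j(D_i)\big) \tag{9}$$
for $i\ge1$. Each $f_j(D_i)$ is linear in the $\tau$'s.

Locally on $F$, both Koszul complexes are free graded-commutative $\mathcal O_F$-algebras on generators of positive degree. We compare their complexes of indecomposables.

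* In degree one, $\Psi^*$ is the identity on $\Omega_F$, and it is invertible on coordinates by (9).
* In higher degrees on $T_\infty$, the differential on indecomposables is
$$d\tau_i\mapsto0,\qquad dr_{\nu,0}\mapsto r_{\nu+1,0},\qquad dr_{\nu+1,i}\mapsto r_{\nu+2,i}-r_{\nu+1,0}\qquad(\nu,i\ge1).$$
For the coordinates not on $T_1$, this is (3). For those on $T_1$, note that $V$ deforms $s_1/s_0$ by $s_2/s_0-(s_1/s_0)^2$. So $V(\tau_i)$ and $V(r_{1,0})$ are weight two functions on $T_2$. The only weight two coordinate there is $r_{2,0}$, and it contributes a translation.
* In higher degrees on $\mathfrak s\times W^\circ$, the same reasoning applied to $\xi y_i=u_i-y_i^2$ gives $d\tau_i\mapsto0$ and $d\eta_i\mapsto u_i$.

In degrees at least two, each complex is therefore the sum of the span of the $d\tau_i$ and an acyclic complex. So $\Psi^*$ is a quasi-isomorphism on indecomposables.

Filter both algebras by powers of the augmentation ideal. The filtration is finite in each degree, and its graded pieces are graded symmetric powers of the indecomposables. In characteristic zero, these powers preserve quasi-isomorphisms of bounded complexes of vector bundles. Hence $\Psi^*$ is an isomorphism.

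Now suppose $\varrho(g)=0$. By (6) and (7), a power of $\Delta$ kills $\Psi^*g$. We have $\Delta\in P^{S_d}\subset R$. By (4), $\Psi^*\theta$ is the inclusion $R\subset H_G^*(W)$ followed by (6) and restriction to $W^\circ$. So a power of $\theta(\Delta)$ kills $g$. Since $\Delta$ is a nonzerodivisor in the finite free $\Lambda$-algebra $R$, it divides a nonzero element of $\Lambda$. Thus $g$ is $\Lambda$-torsion. ∎

## 6. Proof of Theorem C(1)

Let $\alpha\in R$ have degree $p\le(3n-1)/2$, and suppose it maps to zero in $B_n$. By Lemma 1, it suffices to show that $\alpha$ vanishes on $X_n$.

By Lemma 3,
$$\theta(\alpha)=\sum_{i=1}^d\big(g_ir_{N,i}+g_0r_{N+1,i}\big), \tag{10}$$
where $g_i\in B$ has degree $p-n$ for $i\ge1$. After averaging, we may assume that $S_d$ fixes $g_0$ and permutes $g_1,\dots,g_d$. Using (8), define
$$\alpha_k=\varrho\Big(\sum_{i=1}^d(g_ir_{k,i}+g_0r_{k+1,i})\Big)\in R\qquad(0\le k\le N).$$
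Then $\alpha_N=\alpha$.

Let $\Gamma$ be a simple tree with numbered edges. Put $g_e=\phi_\Gamma^*g_i$ if $e$ has number $i$, and write $g_0$ for $\phi^*_\Gamma g_0$. By Lemma 4,
$$(\alpha_k)_\Gamma=\sum_e\big(g_eh_{k-1}(e)+g_0h_k(e)\big). \tag{11}$$

**Claim.** *Suppose $e$ and $e'$ meet at a bivalent vertex $v$, and let $x,y$ be the variables at their other ends. Then $g_e=g_{e'}$ on the hyperplane $x_v=(x+y)/2$.*

*Proof.* Merge $e$ and $e'$ into one edge of weight two, obtaining a weighted tree $\Gamma_0$. Let $I\subset H^*(\overline M_\Gamma)[x_w]_{w\ne v}$ be the ideal generated by $x^N$ and by $h_n(\varepsilon)$ for all edges $\varepsilon$ of $\Gamma_0$. The identities
$$(x_w-x_{w'})h_n(x_w,x_{w'})=x_w^N-x_{w'}^N,\qquad h_{n+1}(x_w,x_{w'})=x_w^N+x_{w'}h_n(x_w,x_{w'})$$
show that $I$ contains every $x_w^N$ and every $h_{n+1}(\varepsilon)$. Applying $\phi_{\Gamma_0}^*$ to (10) therefore gives $\alpha_{\Gamma_0}\in I$.

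By Lemma 2, $\alpha_{\Gamma_0}$ is also the restriction of (11), with $k=N$, to the hyperplane. On the hyperplane, $h_j(e)+h_j(e')=2h_j(x,y)$ for all $j$. Hence
$$(g_e-g_{e'})\,h_n\big(x,\tfrac{x+y}2\big)\in I. \tag{12}$$

The polynomial $h_n$ is monic of degree $n$ in each variable. Adjoining the vertices of $\Gamma_0$ one at a time shows that the quotient by $I$ is free over $\mathbb C[x,y]/(x^N,h_n(x,y))$. A basis is given by a homogeneous basis of $H^*(\overline M_\Gamma)$ times the monomials in the other variables with all exponents less than $n$.

Since $p-n<n$, the polynomial $g_e-g_{e'}$ is already a combination of these basis elements. Let $\delta\in\mathbb C[x,y]$ be one of its coefficients. It is homogeneous of some degree $j\le(n-1)/2$, and (12) gives
$$\delta\,h_n\big(x,\tfrac{x+y}2\big)\in(x^N,h_n(x,y)).$$
Multiplying by $x-y$, we obtain
$$\delta\,(x+y)^N\in(x^N,y^N).$$
By hard Lefschetz for $\mathbb P^n\times\mathbb P^n$, multiplication by $(x+y)^{2n-2j}$ is injective on the degree $j$ part of $\mathbb C[x,y]/(x^N,y^N)$. Since $N\le2n-2j$ and $j<N$, we conclude that $\delta=0$. This proves the claim.

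Now let the diagonal torus $\mathbb T'\subset GL_N$ act on the coordinates of $\mathbb P^n$ with weights $\lambda_0,\dots,\lambda_n$. Put
$$\chi(z)=\prod_j(z-\lambda_j)=\sum_k\chi_kz^k,\qquad\widetilde\alpha=\sum_k\chi_k\alpha_k .$$
We regard $\widetilde\alpha$ as a class in $H^*_{\mathbb T'}(X_n)$, using the morphism $[X_n/\mathbb T']\to\mathcal X$.

Each fixed component of $X_n$ is a finite quotient of $\overline M_{\Gamma_0}$ for a weighted tree $\Gamma_0$ [Ko]. It carries the family of §2, with each $x_v$ equal to some $\lambda_j$ and with adjacent values distinct. Let $\Gamma$ be the simple subdivision of $\Gamma_0$. By Lemma 2 and (11), the restriction of $\widetilde\alpha$ to $\overline M_{\Gamma_0}$ is
$$\sum_{e=vw\text{ in }\Gamma}\left(g_e\,\frac{\chi(x_v)-\chi(x_w)}{x_v-x_w}+g_0\,\frac{x_v\chi(x_v)-x_w\chi(x_w)}{x_v-x_w}\right),$$
with the variables along each subdivided edge in arithmetic progression.

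Along such an edge the denominators are constant, and by the claim so is $g_e$. The sum telescopes to terms at the vertices of $\Gamma_0$, where $\chi$ vanishes. Thus $\widetilde\alpha$ vanishes on the fixed locus.

Since $X_n$ has no odd cohomology, restriction to the fixed locus is injective on equivariant cohomology. So $\widetilde\alpha=0$. Setting all $\lambda_j=0$ gives $\alpha|_{X_n}=0$. ∎

## 7. Proof of Theorem C(2)

**A kernel class for $d=2$.** Write $b=r_{1,0}$. By [BO, §4], we have $R_{0,2}=\mathbb C[b,t,k]$, where in $B$
$$t=r_{2,1}+r_{2,2}-2b,\qquad k=4q-(b-r_{2,1})(b-r_{2,2}),\qquad q(2b-t)=0,$$
and
$$A=\begin{pmatrix}b&2q&2q\\1&r_{2,1}-b&0\\1&0&r_{2,2}-b\end{pmatrix}.$$
Write formally $t=x+y$ and $k=-xy$. On the path with variables $x_0,x_1,x_2$, we have $q=0$, and $b$ is the value $x_1$ of $s_1/s_0$ at the node. By Lemma 4, $\{x,y\}=\{x_0,x_2\}$ there.

Put $w_\nu=r_{\nu,1}+r_{\nu,2}$, so that $w_0=0$ and $w_1=2$. In $B$ we have $r_{\nu+1}=Ar_\nu$. Direct multiplication gives
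$$(0,1,1)(A^2-tA-k)=(2b-t,0,0).$$
Hence $qw_\nu=2qh_{\nu-1}(x,y)$. The recursion $r_{\nu+1,0}=br_{\nu,0}+2qw_\nu$ then gives $r_{N,0}=b^N+4qh_{n-1}(x,b,y)$. Since $r_N=r_{N+1}=0$ in $B_n$, the following relations hold in $B_n$:
$$qh_n(x,y)=qh_{n+1}(x,y)=0,\qquad b^N=-4q\,h_{n-1}\big(x,\tfrac{x+y}2,y\big). \tag{13}$$

Let $j=2\lceil n/4\rceil$, so that $n/2\le j\le(n+3)/2$. The symmetric polynomials of degree $j$ in $x,y$ form a space of dimension $j/2+1$.

The ring $\mathbb C[x,y]^{S_2}/(h_n,h_{n+1})$ is $H^*(\mathrm{Gr}(2,N))$. Its part of degree $j+n-1$ is dual to its part of degree $n-1-j\le j-1$, so it has dimension at most $j/2$. There is therefore a nonzero symmetric polynomial $\mu$ of degree $j$ with
$$\mu\cdot h_{n-1}\big(x,\tfrac{x+y}2,y\big)\in(h_n,h_{n+1}).$$
By (13), the class $\beta_2=\mu(x,y)\,b^N$ maps to zero in $B_n$. Its degree is at most $(3n+5)/2$.

**A kernel class for $d\ge3$.** Let $\mathcal D$ classify an object of $\mathcal X_{0,d}$ with a chosen node and a chosen side of that node having degree two. The forgetful map $\gamma:\mathcal D\to\mathcal X_{0,d}$ is finite and unramified, of codimension one. Stabilizing the chosen side gives $\mathrm{pr}:\mathcal D\to\mathcal X_{0,2}$. Put
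$$\beta_d=\gamma_*\mathrm{pr}^*\beta_2 .$$
Its degree is at most $(3n+7)/2$.

The base change of $\mathcal D$ to $X_n$ is
$$Y=\overline M_{0,1}(\mathbb P^n,2)\times_{\mathbb P^n}\overline M_{0,1}(\mathbb P^n,d-2).$$
This is smooth and proper. Its Hodge numbers are diagonal, since both evaluation maps are locally trivial fibrations whose total spaces have diagonal Hodge numbers. So the Akyildiz–Carrell isomorphism applies to $Y$. It commutes with $\gamma^*$ and $\mathrm{pr}^*$, since these preserve the grading and the filtration.

The wedge product makes each Koszul complex self-dual with respect to the dualizing complex. The Grothendieck dual of $\gamma^*:K_{X_n}\to\gamma_*K_Y$ is thus a morphism $\gamma_*K_Y\to K_{X_n}$ in the derived category of sheaves. On $\mathbb H^0$ it is adjoint to $\gamma^*$ for the Poincaré pairings, so it is the Gysin map up to a nonzero constant. In particular, the Gysin map commutes with restriction of Koszul cohomology to open substacks.

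Now $\mathrm{pr}$ sends the preimage of the degree $d$ big cell into the degree two big cell. Hence $\beta_d$ maps to zero in $B_n$.

**Nonvanishing on $X_n$.** Let $\Gamma$ be the path with variables $x_0,\dots,x_d$. For $d=2$ we have $(\beta_2)_\Gamma=\mu(x_0,x_2)x_1^N$. For $d\ge3$ there are two sides of degree two, and the self-intersection formula gives
$$\pm(\beta_d)_\Gamma=\mu(x_0,x_2)(2x_2-x_1-x_3)\,x_1^N+\mu(x_{d-2},x_d)(2x_{d-2}-x_{d-1}-x_{d-3})\,x_{d-1}^N .$$

Suppose $\beta_d$ vanishes on $X_n$. By Lemma 1, $\beta_d=\pi_*(\ell^N\zeta)$ for some homogeneous $\zeta$. Localization on the chain of lines gives
$$(\beta_d)_\Gamma=\sum_{v=1}^d\frac{\zeta_vx_v^N-\zeta_{v-1}x_{v-1}^N}{x_v-x_{v-1}},$$
where the $\zeta_v$ are polynomials.

Multiply both expressions by $\Pi=\prod_v(x_v-x_{v-1})$. Each becomes a combination of $x_0^N,\dots,x_d^N$ with polynomial coefficients. Since $n\ge2d+4$, the total degree is at most $(3n+7)/2+d<2N$, so these coefficients are unique.

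In the second expression, the coefficient of $x_1^N$ is
$$\Pi\,\zeta_1\Big(\frac1{x_1-x_0}+\frac1{x_1-x_2}\Big),$$
which is divisible by $2x_1-x_0-x_2$. In the first it is $\pm\Pi\,\mu(x_0,x_2)$, multiplied by $2x_2-x_1-x_3$ if $d\ge3$. This is not divisible by $2x_1-x_0-x_2$, a contradiction. So $\beta_d$ restricts to a nonzero element of $\ker\theta_n$. ∎
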